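# ADAPTIVE CONFIDENCE BALLS OVER ORTHOSYMMETRIC SETS

Claude

*Autonomous unpublished manuscript*

Confidence balls for a normal mean are studied when coverage is required over an arbitrary solid orthosymmetric set. On every star-shaped submodel, the smallest attainable expected squared radius is shown to be equivalent to the minimax risk of the submodel plus the squared detection radius of the full model. The constants depend only on the confidence level. When the risk dominates, the exact constant is found and is attained simultaneously over large collections of submodels. The balls have guaranteed finite sample coverage, and their radius is computed from a short list of coordinates selected from the data. As an application, the rate results of Cai and Low are sharpened to exact asymptotics over Besov bodies with any shape parameters.

**1. Introduction.** An adaptive estimator does not report its own accuracy. A confidence ball does, and for this reason its size can adapt only to a limited extent. Two obstructions have long been recognized. The radius cannot be much smaller than the error of estimation in the submodel of interest. Nor can it be much smaller than the signals in the full model that escape detection. For the classical smoothness classes, constructions tailored to the class show that there is no further obstruction. The purpose of this paper is to prove the same for every solid orthosymmetric parameter space.

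We work with the model

$$y_i=\theta_i+n^{-1/2}z_i,\qquad i=1,\dots,N, \tag{1}$$

where the $z_i$ are independent standard normal variables, and we call $n$ the precision. Throughout, $\Theta\subset\mathbb R^N$ is nonempty, closed and *solid orthosymmetric*: if $\theta\in\Theta$ and $|u_i|\le|\theta_i|$ for all $i$, then $u\in\Theta$. Convexity, boundedness and permutation invariance are not assumed. Examples are $\mathbb R^N$, all Besov bodies, weak $\ell_p$ balls, sets of sparse, group sparse or tree sparse vectors, and finite unions of these. A submodel $\Theta_0$ is *star-shaped* if it is nonempty and $t\Theta_0\subset\Theta_0$ for $0\le t\le1$.

The criteria are those of Cai and Low [7], with randomized procedures allowed. Let $\mathcal B_{\alpha,\Theta}$ be the class of balls with coverage at least $1-\alpha$ at each point of $\Theta$. For a ball $CB$ with radius $r$, put $r^2(CB,\Theta_0)=\sup_{\theta\in\Theta_0}E_\theta r^2$. Let $r_\alpha^2(\Theta_0)$ be the infimum of this quantity over $\mathcal B_{\alpha,\Theta_0}$. A ball in $\mathcal B_{\alpha,\Theta}$ adapts to $\Theta_0$ if $r^2(CB,\Theta_0)=O(r_\alpha^2(\Theta_0))$.

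The two obstructions are measured by the minimax risk

$$R_n(\Theta_0)=\inf_{\hat\theta}\sup_{\theta\in\Theta_0}E_\theta\|\hat\theta-\theta\|^2$$

and by the radius $\rho_n=\rho_n(\Theta)$ arising in Ingster's second moment method [12],

$$\rho_n=\sup\big\{r:\ Ee^{n\langle\theta,\theta'\rangle}\le2\ \text{ for some prior on }\Theta\cap\{\|\theta\|=r\}\big\}. \tag{2}$$

Here $\theta,\theta'$ are independent draws from the prior, and $\|\cdot\|$ is the Euclidean norm. Our main theorem implies that, for $\alpha<\frac12$ and every star-shaped $\Theta_0\subset\Theta$,

$$\inf_{CB\in\mathcal B_{\alpha,\Theta}}r^2(CB,\Theta_0)\asymp R_n(\Theta_0)+\rho_n^2(\Theta), \tag{3}$$

with constants depending only on $\alpha$. When $R_n(\Theta_0)/\rho_n^2\to\infty$, the left side is $(1-\alpha+o(1))R_n(\Theta_0)$.

Coverage over $\mathbb R^N$ was studied by Li [19] and Baraud [3]. Juditsky and Lambert-Lacroix [15] obtained adaptation in the Besov scale and connected the problem with testing and loss estimation. Theorem 4 of Cai and Low [7] treats a Besov body of smoothness $\beta$ with $p\ge2$. Their ball has coverage $1-\alpha$ up to a remainder and adapts, up to constants, to smoothness between $\beta$ and $2\beta$.

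Robins and van der Vaart [23] formulated the two obstructions in general and centered a ball at an arbitrary estimator by sample splitting. They estimate the loss on a fixed subspace, and show that this is rate optimal for Sobolev ellipsoids and $\mathbb R^N$. Bull and Nickl [5] and Nickl and Szabó [22] widened the range of adaptation by deleting part of the parameter space, leaving exact minimax constants aside. Recent papers [2, 16] carry the theory for smoothness classes to other sampling schemes.

For general $\Theta$ much less has been available, even for the detection problem. Li and Neykov [20] determine the detection radius under quadratic convexity. Jia and Polyanskiy [13] give a one-sided comparison with estimation for convex orthosymmetric sets. Abdalla, Paouris and Vershynin [1] study a functional that is equivalent to (2) for cones, and prove that it gives the detection radius under a regularity condition suited to counting tests. Our results show that (2) gives the detection radius of every solid orthosymmetric set.

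Section 2 contains the main new ingredient, a rule for selecting coordinates. Section 3 gives the lower bounds and the balls that attain them. Section 4 specializes to Besov bodies and to coverage over $\mathbb R^N$. All proofs are collected in Section 5.

## 2. Selection of coordinates.

The sum of $\theta_i^2$ over $k$ given coordinates can be estimated with an error of order $k^{1/2}/n$ near the origin. An error of order $\rho_n^2$ therefore permits about $(n\rho_n^2)^2$ coordinates. In general these cannot be fixed in advance. For vectors with one nonzero entry, $n\rho_n^2$ is of order $\log N$, yet any of the $N$ coordinates may carry the signal. The following theorem shows that a list of the permitted length can always be found from the data. It is stated for $\Theta+\Theta$ because it will be applied to a difference of two parameters.

THEOREM 1. *Let $0<\varepsilon<1$, $A_\varepsilon=6^{12}\varepsilon^{-8}$ and $K\ge A_\varepsilon\rho_n^2$. There is a randomized rule $T=T(y)\subset\{1,\dots,N\}$, always satisfying $\operatorname{Card}(T)\le(A_\varepsilon n\rho_n^2)^2$, such that*

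$$E_h\sum_{i\notin T}h_i^2\le\varepsilon K \tag{4}$$

*for every mean vector $h\in\Theta+\Theta$ with $\|h\|^2\le K$.*

The proof reveals the data gradually, as in stochastic localization [10], and lists the coordinates with a large posterior drift. The part of the signal left off the list is then made into a prior of the kind appearing in (2), and so must be small. Passing to a fragment of a planted signal is in the spirit of the fragmentation arguments in [11]. The difficulty here is that the fragment depends on the noise. This is dealt with in Lemmas 2 and 3.

## 3. Adaptive confidence balls over orthosymmetric sets.

Three elementary facts will be used repeatedly. First, $y$ can be split into independent observations of $\theta$ with any precisions adding up to $n$. Indeed, $ny$ is the value at time $n$ of a Brownian motion with drift $\theta$, whose bridge can be simulated. Second, rescaling shows that for $m\le n$ and star-shaped $\Theta_0$,

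$$R_m(\Theta_0)\le\frac nmR_n(\Theta_0),\qquad\rho_m^2\le\frac nm\rho_n^2. \tag{5}$$

Third, using point masses in (2) shows that

$$\text{either}\quad n\rho_n^2\ge\log2\quad\text{or}\quad\|\theta\|\le\rho_n\ \text{ for all }\theta\in\Theta. \tag{6}$$

3.1. *Lower bounds.* The first bound below is the familiar testing bound of [7, 19, 23], expressed through $\rho_n$. The second converts any confidence ball into an estimator with almost no loss in the constant.

THEOREM 2. *Fix $0<\alpha<\frac12$.*

(i) *Suppose that $\theta^0+t\Theta\subset\Theta$ for some $0<t\le1$, as is the case for $\theta^0=0$ and $t=1$. The radius of every ball in $\mathcal B_{\alpha,\Theta}$ satisfies*

$$E_{\theta^0}r^2\ge\tfrac18t^2(1-2\alpha)^3\rho_n^2. \tag{7}$$

(ii) *For every star-shaped $\Theta_0$ and $0<\varepsilon<1-\alpha$,*

$$r_\alpha^2(\Theta_0)\ge\frac{1-\alpha-\varepsilon}{1+2\varepsilon}R_n(\Theta_0)-\frac{8\log(1/\varepsilon)}{\varepsilon^2n}. \tag{8}$$

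3.2. *Construction of the balls.* We follow the splitting scheme of [23], replacing its fixed subspace by lists from Theorem 1. Fix $\alpha,\varepsilon\in(0,1)$ and put $m=\varepsilon n/2$. Split $y$ into $y^{(1)},y^{(2)},y^{(3)}$ with precisions $(1-\varepsilon)n$, $m$ and $m$. The center is any estimator $\hat\theta$ based on $y^{(1)}$.

If $m\rho_m^2<\log2$, take the radius to be $r=\|\hat\theta\|+\rho_m$. Otherwise let $\theta^0$ be a measurably chosen point of $\Theta$ nearest to $\hat\theta$, and set

$$\gamma=\min(\alpha/2,\varepsilon/60),\qquad D=A_{\gamma^2}\rho_m^2,\qquad K_k=2^{k+2}\gamma^{-3}D,\quad k\ge0.$$

Let $T_k$ be the list obtained by applying Theorem 1 to $y^{(2)}-\theta^0$, with $(m,\gamma^2,K_k)$ in place of $(n,\varepsilon,K)$. With $x=y^{(3)}-\theta^0$, put

$$Q_k=\sum_{i\in T_k}(x_i^2-m^{-1}),\qquad\Lambda=2\langle x,\theta^0-\hat\theta\rangle+\|\theta^0-\hat\theta\|^2.$$

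The estimated loss and the squared radius are

$$\hat\ell=\Lambda+\sup_{k\ge0}(Q_k-\gamma K_k),\qquad r^2=\frac{(\hat\ell+3\gamma K_0)_+}{1-24\gamma}. \tag{9}$$

THEOREM 3. *For every $\theta\in\Theta$, the ball with center $\hat\theta$ and radius $r$ satisfies*

$$P_\theta(\|\hat\theta-\theta\|\le r\mid\hat\theta)\ge1-\alpha,\qquad E_\theta(r^2\mid\hat\theta)\le(1+\varepsilon)\|\hat\theta-\theta\|^2+C\rho_n^2, \tag{10}$$

*where $C$ depends only on $\alpha$ and $\varepsilon$.*

In particular, take $\hat\theta=0$ and reject the hypothesis $\theta=0$ when $r^2>C\rho_n^2/\alpha$. This test has level $\alpha$, and power at least $1-\alpha$ at each $\theta\in\Theta$ with $\|\theta\|^2>C\rho_n^2/\alpha$. For $\alpha<\frac12$, the proof of (7) shows that no test achieves this at a separation below $(1-2\alpha)\rho_n$. Thus $\rho_n$ is the minimax detection radius up to constants.

Centering the ball at an aggregate of minimax estimators gives the main result.

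THEOREM 4. *Fix $0<\alpha<\frac12$ and $0<\varepsilon<1$. Let $\Theta_1,\dots,\Theta_L$ be star-shaped subsets of $\Theta$, and put $\Delta=\rho_n^2+n^{-1}\log L$. There is a single ball $CB^*\in\mathcal B_{\alpha,\Theta}$ such that, for every $i$,*

$$r^2(CB^*,\Theta_i)\le(1+\varepsilon)(1-\alpha)R_n(\Theta_i)+C\Delta \tag{11}$$

*and*

$$r^2(CB^*,\Theta_i)\le(1+\varepsilon)r_\alpha^2(\Theta_i)+C\Delta. \tag{12}$$

*Conversely, every $CB\in\mathcal B_{\alpha,\Theta}$ satisfies*

$$r^2(CB,\Theta_i)\ge c\,\big(R_n(\Theta_i)+\rho_n^2\big). \tag{13}$$

*Here $C$ depends only on $\alpha$ and $\varepsilon$, and $c>0$ only on $\alpha$.*

The case $L=1$ gives (3). When $\log L=O(n\rho_n^2)$, adaptation over the collection with coverage over $\Theta$ is possible if and only if $\rho_n^2=O(r_\alpha^2(\Theta_i))$ for each $i$. If $\rho_n^2=o(r_\alpha^2(\Theta_i))$, then adaptation to $\Theta_i$ costs nothing even in the leading constant.

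The factor $1-\alpha$ in (11) is a feature of the expected radius criterion. It is attained by collapsing the ball to its center with probability close to $\alpha$. Without this step, (11) holds with $1-\alpha$ replaced by one. The rule in Theorem 1 comes from a minimax theorem, and no claim of computational efficiency is made. The constant $C$ has not been optimized.

## 4. Exact adaptation over Besov bodies.

Now let $N=2^J-1$ and index the coordinates by $(j,k)$, where $0\le j<J$ and $1\le k\le2^j$. For $0<p,q\le\infty$ and $\beta>(1/p-1/2)_+$, the Besov body is

$$B^\beta_{p,q}(M)=\Big\{\theta:\ \big\|\big(2^{j(\beta+1/2-1/p)}\|\theta_{j,\cdot}\|_p\big)_{j<J}\big\|_q\le M\Big\}.$$

Put $\beta^*=2\beta-(1/p-1/2)_+$. For $nM^2\ge1$,

$$n\rho_n^2\big(B^\beta_{p,q}(M)\big)\asymp\min\big(N^{1/2},(nM^2)^{1/(1+2\beta^*)}\big),\qquad n\rho_n^2(\mathbb R^N)\asymp N^{1/2}, \tag{14}$$

with constants depending only on $\beta$ and $p$. These orders are known from testing [12, 17] and from the estimation of quadratic functionals [6]. A direct verification from (2) is included in Section 5.4.

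Suppose that $N\asymp n^\omega$ for some $\omega>0$, and that $\Theta$ is either $\mathbb R^N$ or a Besov body with fixed parameters. Then $\rho_n^2\asymp n^{-2\tau^*/(1+2\tau^*)}$, with $\tau^*$ as in Table 1.

TABLE 1

| Coverage set $\Theta$ | Upper limit $\tau^*$ of adaptation |
|---|---|
| $B^\beta_{p,q}(M)$, $p\ge2$ | $\max(2\beta,\ 1/\omega-1/2)$ |
| $B^\beta_{p,q}(M)$, $0<p<2$ | $\max(2\beta+1/2-1/p,\ 1/\omega-1/2)$ |
| $\mathbb R^N$ | $1/\omega-1/2$ |

THEOREM 5. *Fix $0<\alpha<\frac12$ and $0<\varepsilon<1$. There is a sequence of balls $CB^*\in\mathcal B_{\alpha,\Theta}$ with the following properties for every Besov body $B=B^\tau_{p',q'}(M')\subset\Theta$ with fixed parameters.*

(i) *If $\tau<\tau^*$, then*

$$r_\alpha^2(B)=(1-\alpha+o(1))R_n(B),\qquad\limsup_{n\to\infty}\frac{r^2(CB^*,B)}{r_\alpha^2(B)}\le1+\varepsilon. \tag{15}$$

(ii) *If $\tau\ge\tau^*$, then $r^2(CB^*,B)\asymp n^{-2\tau^*/(1+2\tau^*)}$, and no ball in $\mathcal B_{\alpha,\Theta}$ achieves a smaller order.*

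*If instead $\varepsilon$ tends to zero sufficiently slowly, the ratio in (15) tends to one for all $B$ in (i).*

The first and third rows of Table 1 contain the ranges found in [7]. Theorem 5 adds the exact constant, removes the remainder from the coverage probability, and drops the restriction $p\ge2$ for both the model and the submodels.

## 5. Proofs.

5.1. *Proof of Theorem 1.* Replacing $\Theta$ by $n^{1/2}\Theta$, we take $n=1$ and write $\rho=\rho_1$. This number is finite, by (23) below. If $\rho=0$, then $\Theta=\{0\}$ by (6) and there is nothing to prove. We first extend (2) to priors that do not lie on a sphere.

LEMMA 1. *Let $b$ be a random element of $\Theta$ with nonnegative coordinates, and let $b'$ be an independent copy. If $E\prod_i\cosh(b_ib_i')\le2$, then $E\|b\|^2\le4\rho^2$.*

PROOF. Let $r>0$ and suppose that $\delta=P(\|b\|\ge r)>0$. Define $s\in(0,1]$ by $s^{-2}=\log_2(2/\delta^2)$. Condition on $\|b\|\ge r$ and attach independent random signs to the coordinates of $srb/\|b\|$. This gives a prior on $\Theta\cap\{\|\theta\|=sr\}$. Since $\cosh(s^2x)\le(\cosh x)^{s^2}$, Jensen's inequality gives

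$$Ee^{\langle\theta,\theta'\rangle}\le(2/\delta^2)^{s^2}=2.$$

Hence $sr\le\rho$, that is, $\delta\le2^{-(r^2/\rho^2-1)/2}$. Integration yields $E\|b\|^2\le(1+2/\log2)\rho^2\le4\rho^2$. $\square$

We next embed the observation in a process. Let $a$ be a random vector with nonnegative coordinates and finitely many values. Let $Y(t)$, $0\le t\le1$, be a Brownian motion in $\mathbb R^N$ with drift $(\pm a_i)$, the signs being independent and uniform. Let $\mathcal F_t$ be the augmented filtration of $Y$, and put $\mathcal G_t=\mathcal F_t\vee\sigma(a)$.

Given $a$, the law of $Y$ up to time $t$ has the positive density $\prod_ie^{-ta_i^2/2}\cosh(a_iY_i(t))$ with respect to Wiener measure. In particular, all $\mathcal G$-martingales have continuous versions. Set

$$X_i(t)=\int_0^t\operatorname{sgn}(Y_i)\,dY_i,\qquad\mu_i(t)=a_i\tanh(a_i|Y_i(t)|),\qquad\bar\mu_i(t)=E(\mu_i(t)\mid\mathcal F_t).$$

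The theorems of Girsanov and Lévy give

$$dX=\mu\,dt+dW=\bar\mu\,dt+d\bar W, \tag{16}$$

where $W$ is a $\mathcal G$-Brownian motion and $\bar W$ is an $\mathcal F$-Brownian motion. Both drifts are bounded and nonnegative. By Bayes' formula, $\bar\mu(t)$ is a function of $t$ and $(|Y_i(t)|)_i$.

In the next two lemmas, $0<\eta\le\frac16$, and $w_1,\dots,w_N$ are $\mathcal F$-progressive processes with values in $\{0,1\}$ such that

$$\sum_iw_i(t)\bar\mu_i(t)^2\le\eta^{-2}\qquad\text{for all }t. \tag{17}$$

Write $\varphi_i=(w_i\mu_i)^{1/2}$.

LEMMA 2. *Let $f_1,\dots,f_N$ be nonnegative $\mathcal F$-progressive processes with $E\int_0^1\|f\|^2ds<\infty$. There is a nonnegative continuous $\mathcal F$-adapted process $g$ such that, for all $t\le1$,*

$$Eg(t)^2\le9\eta^{-2}E\int_0^t\|f\|^2ds, \tag{18}$$

*and, for every bounded $\mathcal G$-martingale $Z$,*

$$E[g(t)Z(t)^2]\ge E\int_0^tZ^2\sum_if_i\varphi_i^2\,ds. \tag{19}$$

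PROOF. Put

$$I(t)=\sum_i\int_0^tf_iw_i\,dX_i,\qquad V(t)=\sum_i\int_0^tf_i^2w_i\,ds,$$

and define

$$g(t)=I(t)-\min_{s\le t}I(s)+\sqrt{2V(t)}.$$

In the second decomposition in (16), the drift part of $I$ is at most $\eta^{-1}V(t)^{1/2}$ on $[0,t]$, by (17) and the Cauchy–Schwarz inequality. Apply Doob's inequality to the martingale part and use $g(t)\le2\max_{s\le t}|I(s)|+\sqrt{2V(t)}$. This gives

$$\Big(E\max_{s\le t}g(s)^2\Big)^{1/2}\le(4+2\eta^{-1}+\sqrt2)(EV(t))^{1/2}\le3\eta^{-1}(EV(t))^{1/2},$$

which proves (18).

Now use the first decomposition in (16). The process $-\min_{s\le t}I(s)$ is increasing, so Itô's formula gives

$$g(t)Z(t)^2\ge H(t)+\int_0^tZ^2\sum_if_i\varphi_i^2\,ds+\Big[\int_0^tZ^2\,d\sqrt{2V}+\int_0^tg\,d\langle Z\rangle+2\int_0^tZ\,d\langle Z,I\rangle\Big],$$

where $H=\sum_i\int Z^2f_iw_i\,dW_i+2\int gZ\,dZ$. Since $Z$ is bounded and $\max g$ is square integrable, $E\langle H\rangle(1)^{1/2}<\infty$. Hence $EH(t)=0$.

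The set $\{s:V(s)=0\}$ carries no mass for $dV=d\langle I\rangle$, and so none for $d\langle Z,I\rangle$. Off this set, $d\sqrt{2V}=dV/\sqrt{2V}$. The Kunita–Watanabe inequality therefore gives

$$2\Big|\int_0^tZ\,d\langle Z,I\rangle\Big|\le\int_0^t\sqrt{2V}\,d\langle Z\rangle+\int_0^tZ^2\,d\sqrt{2V}.$$

As $g\ge\sqrt{2V}$, the term in square brackets is nonnegative, and (19) follows. $\square$

Let $\tilde Y$ be a copy of $Y$ that is conditionally independent of $Y$ given $a$. A tilde marks quantities computed from $(a,\tilde Y)$.

LEMMA 3. *Put $u_i=\int_0^1\varphi_i\,dt$ and $\xi_i=u_i\tilde u_i$. If $\xi'$ is an independent copy of $\xi$, then*

$$E\exp\big(\eta^2\langle\xi,\xi'\rangle/18\big)\le2. \tag{20}$$

PROOF. Fix $d\ge1$. For a string of indices $\mathbf i=(i_1,\dots,i_d)$, put

$$c_{\mathbf i}=E\prod_{l=1}^d\xi_{i_l}=E\Big[E\Big(\prod_{l=1}^du_{i_l}\Bigm|a\Big)^2\Big],\qquad\Gamma=\sum_{\mathbf i}c_{\mathbf i}^2=E\langle\xi,\xi'\rangle^d.$$

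Define processes $g_{\mathbf i}$ by downward induction on the length $|\mathbf i|$ of the string. For $|\mathbf i|=d$, let $g_{\mathbf i}\equiv c_{\mathbf i}$. For $|\mathbf i|<d$, let $g_{\mathbf i}$ be the process of Lemma 2 with $f_j=g_{(\mathbf i,j)}$. Applying (18) $d$ times gives

$$Eg_\varnothing(1)^2\le(9\eta^{-2})^d\,\Gamma/d!. \tag{21}$$

For a lower bound, write $\Phi_{\mathbf i}(\mathbf t)=\prod_{l\le k}\varphi_{i_l}(t_l)$ when $|\mathbf i|=k$. Let $S_0=Eg_\varnothing(1)$ and

$$S_k=\sum_{|\mathbf i|=k}\int_{1>t_1>\dots>t_k>0}E\Big[g_{\mathbf i}(t_k)\,E\big(\Phi_{\mathbf i}(\mathbf t)\mid\mathcal G_{t_k}\big)^2\Big]d\mathbf t.$$

For $k<d$, apply (19) to $g_{\mathbf i}$ at time $t_k$, with $Z(s)=E(\Phi_{\mathbf i}(\mathbf t)\mid\mathcal G_s)$. When $k=0$, take $t_0=1$ and $Z=1$. Since

$$\varphi_j(s)Z(s)=E\big(\Phi_{(\mathbf i,j)}(\mathbf t,s)\mid\mathcal G_s\big),$$

we obtain $S_k\ge S_{k+1}$.

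By Jensen's inequality, replacing $\mathcal G_{t_d}$ by $\sigma(a)$ can only decrease $S_d$. The symmetry of $c_{\mathbf i}$, followed by Jensen's inequality in $\mathbf t$, then gives

$$Eg_\varnothing(1)\ge S_d\ge\frac1{d!}\sum_{|\mathbf i|=d}c_{\mathbf i}\int_{[0,1]^d}E\big[E(\Phi_{\mathbf i}(\mathbf t)\mid a)^2\big]d\mathbf t\ge\frac\Gamma{d!}.$$

Comparison with (21) shows that $\Gamma/d!\le(9\eta^{-2})^d$. The $d$th term of the exponential series in (20) is thus at most $2^{-d}$. $\square$

PROOF OF THEOREM 1. It suffices to treat $K=A_\varepsilon\rho^2$. For larger $K$, put $t^2=A_\varepsilon\rho^2/K$ and apply the same rule to $ty+(1-t^2)^{1/2}z'$, where $z'$ is fresh standard normal noise. This vector has mean $th\in\Theta+\Theta$, and (4) follows by scaling.

Consider the randomized rules taking values in the finite family $\{T:\operatorname{Card}(T)\le K^2\}$. They form a convex weak-$*$ compact subset of a finite power of $L^\infty(\mathbb R^N)$. For each $h$, the left side of (4) is an affine weak-$*$ continuous function of the rule. By the minimax theorem [24], it is enough to find, for each finitely supported prior on the admissible $h$, a rule with average risk at most $\varepsilon K$.

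Fix such a prior, put $a_i=|h_i|$ and $\eta=\varepsilon/6$, and consider the processes defined above. Let $G_t$ be the event $\{\sum_i\bar\mu_i(t)\le K/\eta\}$. On $G_t$ set

$$T(t)=\{i:\bar\mu_i(t)>(\eta K)^{-1}\},\qquad w_i(t)=1\{i\notin T(t)\}.$$

Off $G_t$ set $T(t)=\varnothing$ and $w(t)=0$. Then $\operatorname{Card}(T(t))\le K^2$, and (17) holds.

The rule reports $T(U)$, where $U$ is an independent uniform time. It can be computed from $y$ by using $Uy+\sqrt{U(1-U)}\,z'$ for $Y(U)$. Only absolute values enter, so the signs of $h$ do not affect the risk.

We have $E(\mu_i(t)\mid a)\le2a_i^2$. Indeed, $\mu_i\le a_i^2$ if $a_i\ge1$, while otherwise $\mu_i\le a_i^2|Y_i|$ and $E(|Y_i(t)|\mid a)\le2$. Markov's inequality gives $P(G_t^c)\le2\eta$. Put

$$v_i=\int_0^1w_i(t)1\{|Y_i(t)|\ge\eta\}\,dt,\qquad\bar v_i=E(v_i\mid a).$$

Since $\int_0^1P(|Y_i(t)|<\eta\mid a)\,dt\le\int_0^12\eta(2\pi t)^{-1/2}dt\le2\eta$, and since $\bar v_i\le\eta+\eta^{-3}\bar v_i^4$,

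$$E\sum_{i\notin T(U)}a_i^2\le2\eta K+E\sum_ia_i^2(\bar v_i+2\eta)\le5\eta K+\eta^{-3}E\sum_ia_i^2\bar v_i^4. \tag{22}$$

It remains to bound the last sum. Let $\zeta_i=\min(a_i,a_i^2)v_i\tilde v_i$. The inequality $\tanh x\ge\frac12\min(x,1)$ gives $\xi_i\ge\eta\zeta_i/2$. With $\lambda=\eta^2/9$ and $\zeta'$ an independent copy of $\zeta$, Lemma 3 therefore yields

$$E\exp(\lambda^2\langle\zeta,\zeta'\rangle)\le2.$$

For each value of $a$, fix $\theta^1,\theta^2\in\Theta$ with $a_i=|\theta^1_i+\theta^2_i|$ for all $i$. Divide the indices into four classes, according to whether $a_i\le1$ and whether $|\theta^1_i|\ge|\theta^2_i|$. Fix one of the four types. Let $b_i=\lambda a_iv_i\tilde v_i$ on the class of that type, and $b_i=0$ elsewhere. Since $\lambda\le\frac12$ and $\Theta$ is solid, $b\in\Theta$.

For the types with $a_i\le1$ use $\log\cosh x\le x^2/2$, and for the others use $\log\cosh x\le x$. In either case $\log\cosh(b_ib_i')\le\lambda^2\zeta_i\zeta_i'$, so Lemma 1 gives $E\|b\|^2\le4\rho^2$. Sum over the four types and note that $E(v_i^2\tilde v_i^2\mid a)\ge\bar v_i^4$. This gives

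$$E\sum_ia_i^2\bar v_i^4\le16\lambda^{-2}\rho^2=6^4\eta^{-4}\rho^2=\eta^4K.$$

The right side of (22) is therefore at most $6\eta K=\varepsilon K$. $\square$

5.2. *Proof of Theorem 2.* We need the exponential weighting inequality of Leung and Barron [18] and Dalalyan and Tsybakov [8]. Its short proof is recalled because our prior may have unbounded support.

LEMMA 4. *Let $y$ have mean $\theta$ and precision $m$, and let $\nu$ be a probability measure on $\mathbb R^N$. Let $\bar\theta$ be the mean of the probability measure $\nu_y(du)\propto e^{-m\|y-u\|^2/4}\nu(du)$. Then, for all $t\ge0$,*

$$E_\theta\|\bar\theta-\theta\|^2\le t^2+\frac4m\log\frac1{\nu\{u:\|u-\theta\|\le t\}}.$$

PROOF. We may assume that the ball has mass $\delta>0$. Let $\nu^*$ be $\nu$ conditioned on the ball. The measure $\nu_y$ minimizes $\int\|y-u\|^2dP+4m^{-1}\mathrm{KL}(P,\nu)$ over probability measures $P$, where $\mathrm{KL}$ is the Kullback–Leibler divergence. Hence

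$$\int\|y-u\|^2d\nu_y\le\int\|y-u\|^2d\nu^*+4m^{-1}\log(1/\delta).$$

The Jacobian of $\bar\theta$ is $\frac m2\operatorname{Cov}(\nu_y)$. The display shows that $\bar\theta$ and its Jacobian have polynomial growth, so Stein's formula applies. It gives $E\|\bar\theta-\theta\|^2=E\int\|y-u\|^2d\nu_y-N/m$. Taking expectations in the display completes the proof. $\square$

PROOF OF THEOREM 2. (i) Take a prior as in (2), on the sphere of radius $r_0$, and put $s=t(1-2\alpha)$. Let $\bar P$ be the mixture of the laws $P_{\theta^0+s\theta}$ under this prior. By Jensen's inequality,

$$\chi^2(\bar P,P_{\theta^0})=Ee^{ns^2\langle\theta,\theta'\rangle}-1\le2^{s^2}-1\le s^2.$$

The total variation distance is therefore at most $s/2$.

Under $\bar P$, the ball meets the sphere of radius $sr_0$ about $\theta^0$ with probability at least $1-\alpha$. Under $P_{\theta^0}$, it consequently meets this sphere and contains $\theta^0$ with probability at least $1-2\alpha-s/2\ge(1-2\alpha)/2$. On that event $r\ge sr_0/2$. Taking the supremum over $r_0$ gives (7).

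(ii) We use Borell's reverse hypercontractive inequality [4] in the following form. If $z,z'$ are jointly normal standard vectors with cross-covariance $\kappa I$, where $0<\kappa<1$, and $f\ge0$ is bounded, then

$$E\log E(f(z)\mid z')\ge(1-\kappa^2)^{-1}\log E\big[f(z)^{1-\kappa^2}\big].$$

The use of this inequality for sharp converse bounds follows Liu, van Handel and Verdú [21].

Take a ball in $\mathcal B_{\alpha,\Theta_0}$ with center $\hat\theta$ and radius $r$. Put $t^2=r^2(CB,\Theta_0)/(1-\alpha-\varepsilon)$, which we may assume finite. Coverage and Markov's inequality give $P_\theta(\|\hat\theta-\theta\|\le t)\ge\varepsilon$ for all $\theta\in\Theta_0$.

Split an observation of precision $(1+2\varepsilon)n$ into $y'$ and $y''$, with precisions $(1+\varepsilon)n$ and $\varepsilon n$. Adding independent noise to $y'$ produces an observation $y$ of precision $n$. Let $\nu$ be the conditional law of $\hat\theta(y)$ given $y'$. It does not depend on $\theta$.

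Apply Borell's inequality with $\kappa^2=(1+\varepsilon)^{-1}$ and $f(z)=P_\theta(\|\hat\theta-\theta\|\le t\mid z)$. Since $0\le f\le1$ and $Ef\ge\varepsilon$,

$$E_\theta\log\frac1{\nu\{u:\|u-\theta\|\le t\}}\le\frac{1+\varepsilon}\varepsilon\log\frac1\varepsilon.$$

Lemma 4, applied to $y''$ conditionally on $y'$, now yields

$$R_{(1+2\varepsilon)n}(\Theta_0)\le t^2+\frac{8\log(1/\varepsilon)}{\varepsilon^2n}.$$

Together with (5), this proves (8). $\square$

5.3. *Proofs of Theorems 3 and 4.*

PROOF OF THEOREM 3. We condition on $\hat\theta$ and write $\ell=\|\hat\theta-\theta\|^2$. By (5), it suffices to prove (10) with $\rho_m$ in place of $\rho_n$. If $m\rho_m^2<\log2$, then (6) gives $\ell^{1/2}\le r\le\ell^{1/2}+2\rho_m$, and both claims follow.

In the remaining case $D\ge1/m$. Put $h=\theta-\theta^0\in\Theta+\Theta$. The choice of $\theta^0$ gives $\|\theta^0-\hat\theta\|^2\le\ell$ and $\|h\|^2\le4\ell$.

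The lists are independent of $x$ and have at most $(mD)^2$ elements. Given the lists, $Q_k$ has mean $\bar Q_k=\sum_{i\in T_k}h_i^2\le\|h\|^2$, and its variance is at most

$$2D^2+4\|h\|^2/m\le2D^2+16\ell D\equiv\sigma^2.$$

The variable $\Lambda$ has mean $\ell-\|h\|^2$ and variance at most $4\ell D\le\sigma^2$.

Consider coverage first. Let $k$ be the smallest index with $K_k\ge\|h\|^2$, so that $K_k\le K_0+8\ell$. By Theorem 1 and Markov's inequality, $\bar Q_k\ge\|h\|^2-\gamma K_k$ with probability at least $1-\gamma$. The conditional variance of $Q_k+\Lambda$ is at most

$$4\sigma^2=8D^2+64\ell D\le\gamma^3(K_0+8\ell)^2.$$

By Chebyshev's inequality, $Q_k+\Lambda$ falls more than $\gamma(K_0+8\ell)$ below its conditional mean with probability at most $\gamma$. Thus, with probability at least $1-2\gamma\ge1-\alpha$,

$$\hat\ell\ge\ell-3\gamma(K_0+8\ell).$$

By (9), this implies $r^2\ge\ell$.

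For the expected squared radius, start from

$$(\hat\ell)_+\le\ell+|\Lambda-E\Lambda|+\sum_{k\ge0}(Q_k-\bar Q_k-\gamma K_k)_+.$$

The second term has mean at most $2(\ell D)^{1/2}\le\gamma\ell+D/\gamma$. Since $(u-t)_+\le u^2/(4t)$ for $t>0$, the series has mean at most

$$\sum_{k\ge0}\frac{\sigma^2}{4\gamma K_k}=\gamma^2(D/4+2\ell).$$

Hence $E(\hat\ell)_+\le(1+3\gamma)\ell+\gamma K_0$, and

$$Er^2\le\frac{(1+3\gamma)\ell+4\gamma K_0}{1-24\gamma}\le(1+\varepsilon)\ell+C\rho_m^2.\qquad\square$$

PROOF OF THEOREM 4. Let $0<\delta<\alpha$. Split an observation of precision $(1-\delta)n$ into parts with precisions $(1-2\delta)n$ and $\delta n$. By (5), the first part yields estimators $\hat\theta_i$ whose maximum risk over $\Theta_i$ is at most $(1+\delta)R_n(\Theta_i)/(1-2\delta)$.

Apply Lemma 4 to the second part, with $\nu$ uniform on $\hat\theta_1,\dots,\hat\theta_L$. At every $\theta$, the risk of the resulting estimator exceeds that of each $\hat\theta_i$ by at most $4(\delta n)^{-1}\log L$.

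Use this estimator as the center in Theorem 3, with $\delta$ in place of both $\alpha$ and $\varepsilon$. Then, independently and with probability $\alpha-\delta$, replace the radius by zero. The resulting ball $CB^*$ belongs to $\mathcal B_{\alpha,\Theta}$, and

$$r^2(CB^*,\Theta_i)\le(1-\alpha+\delta)\frac{(1+\delta)^2}{1-2\delta}R_n(\Theta_i)+C_\delta\Delta.$$

For small $\delta$ this gives (11).

By (6), either $n^{-1}\le\rho_n^2/\log2$ or $R_n(\Theta_i)\le\rho_n^2$. In both cases, using (8) in the first,

$$R_n(\Theta_i)\le\frac{1+2\delta}{1-\alpha-\delta}\,r_\alpha^2(\Theta_i)+C_{\alpha,\delta}\,\rho_n^2.$$

For small $\delta$, the last two displays give (12). Finally, every $CB\in\mathcal B_{\alpha,\Theta}$ has $r^2(CB,\Theta_i)\ge r_\alpha^2(\Theta_i)$. Since $0\in\Theta_i$, it also has $r^2(CB,\Theta_i)\ge(1-2\alpha)^3\rho_n^2/8$ by (7). The last display with $\delta=\alpha/2$ now yields (13). $\square$

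5.4. *Proof of (14) and Theorem 5.* For (14), take $n=1$ and $M\ge1$. Put

$$\bar p=\min(p,2),\qquad s=\beta+\tfrac12-1/\bar p>0,\qquad x=M^{2/(1+2\beta^*)}.$$

Then $1+2\beta^*=4s+2/\bar p$, so that $M^{\bar p}=x^{1+2s\bar p}$.

For any prior in (2), expansion over multi-indices $\mathbf k$ gives $Ee^{\langle\theta,\theta'\rangle}=\sum_{\mathbf k}(E\theta^{\mathbf k})^2/\mathbf k!$. Hence $\sum_i(E\theta_i^{2l})^2\le(2l)!$ for each $l\ge1$. For any set $S$ of coordinates it follows that

$$E\sum_{i\in S}\theta_i^{2l}\le\operatorname{Card}(S)^{1/2}(2l)^l. \tag{23}$$

In particular, $\rho_1^2\le2N^{1/2}$ for every $\Theta$.

Let $j_0\ge0$ be the smallest integer with $2^{j_0/2}\ge x$. By (23), the levels below $j_0$ contribute $O(x)$ to $E\|\theta\|^2$. At level $j=j_0+l-1$, where $l\ge1$, use

$$\theta_{j,k}^2\le4l|\theta_{j,k}|^{\bar p}+(4l)^{1-l}\theta_{j,k}^{2l}.$$

The Besov constraint, with Hölder's inequality when $p>2$, gives $\sum_k|\theta_{j,k}|^{\bar p}\le M^{\bar p}2^{-js\bar p}$. By (23), level $j$ thus contributes at most

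$$4l\big(M^{\bar p}2^{-js\bar p}+2^{j/2-l}\big).$$

The sum over $l$ is $O(x)$, which proves the upper bound.

For the lower bound, let $j<J$ be the largest level with $2^{j/2}\le x$. If $p\ge2$, put independent entries $\pm2^{-j/4}$ at this level. If $p<2$, divide the level into $2^{\lfloor j/2\rfloor}$ equal blocks, and independently in each block put one entry $\pm1$ at a uniform position. All signs are uniform.

In both cases the Besov norm is at most $(2^{j/2})^{(1+2\beta^*)/2}\le M$. The squared norm is constant and at least $2^{(j-1)/2}$, which is of order $\min(x,N^{1/2})$. The expectation in (2) is at most $e^{1/2}$ in the first case and $e^{\cosh(1)-1}$ in the second, and both numbers are below $2$. For $\mathbb R^N$, use the first prior with $j=J-1$. This proves (14).

PROOF OF THEOREM 5. For fixed parameters with $\tau>(1/p'-1/2)_+$, it is known [9, 14] that

$$R_n(B)\asymp n^{-1}\min\big(N,n^{1/(1+2\tau)}\big). \tag{24}$$

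Exactly adaptive estimators over Besov bodies are also known [25], but here a discretization suffices. Consider the bodies $B'$ whose parameters $(\tau,1/p',1/q',\log M')$ lie in $n^{-1}\mathbb Z^4\cap[-n,n]^4$. Apply Theorem 4 to the star-shaped sets $B'\cap\Theta$. Here $\log L=O(\log n)$, while $n\rho_n^2$ grows as a power of $n$. Hence $\Delta\asymp\rho_n^2$.

Changing each of $\tau$, $1/p'$ and $1/q'$ by at most $1/n$ changes the Besov norm by a factor of at most $N^{4/n}$, which tends to one. For fixed $B$ and large $n$, there is therefore a body $B'$ in the grid with $B\subset B'\subset(1+o(1))B$. For $t\ge1$ we have $R_n(tB)=t^2R_{t^2n}(B)\le t^2R_n(B)$. Thus (11) gives

$$r^2(CB^*,B)\le(1+\varepsilon+o(1))(1-\alpha)R_n(B)+C\rho_n^2. \tag{25}$$

If $\tau<\tau^*$, then (14) and (24) show that $R_n(B)/\rho_n^2$ grows as a power of $n$. By (8),

$$(1-\alpha-o(1))R_n(B)\le r_\alpha^2(B)\le r^2(CB^*,B).$$

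Since (25) is available for every $\varepsilon$, both parts of (15) follow. If $\varepsilon\to0$ so slowly that $C=O(\log n)$, the ratio in (15) tends to one.

If $\tau\ge\tau^*$, then $R_n(B)=O(\rho_n^2)$, and (ii) follows from (25) and (7). $\square$

## REFERENCES

[1] ABDALLA, P., PAOURIS, G. and VERSHYNIN, R. (2026). On the geometry of Gaussian mean shift detection. arXiv:2611.14264.

[2] ARONOW, P. M. and LOPATTO, P. (2026). Adaptive confidence sets for binary regression without design smoothness. arXiv:2608.01309.

[3] BARAUD, Y. (2004). Confidence balls in Gaussian regression. *Ann. Statist.* **32** 528–551.

[4] BORELL, C. (1982). Positivity improving operators and hypercontractivity. *Math. Z.* **180** 225–234.

[5] BULL, A. D. and NICKL, R. (2013). Adaptive confidence sets in $L^2$. *Probab. Theory Related Fields* **156** 889–919.

[6] CAI, T. T. and LOW, M. G. (2005). Nonquadratic estimators of a quadratic functional. *Ann. Statist.* **33** 2930–2956.

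[7] CAI, T. T. and LOW, M. G. (2006). Adaptive confidence balls. *Ann. Statist.* **34** 202–228.

[8] DALALYAN, A. and TSYBAKOV, A. B. (2008). Aggregation by exponential weighting, sharp PAC-Bayesian bounds and sparsity. *Machine Learning* **72** 39–61.

[9] DONOHO, D. L. and JOHNSTONE, I. M. (1998). Minimax estimation via wavelet shrinkage. *Ann. Statist.* **26** 879–921.

[10] ELDAN, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* **23** 532–569.

[11] FRANKSTON, K., KAHN, J., NARAYANAN, B. and PARK, J. (2021). Thresholds versus fractional expectation-thresholds. *Ann. of Math.* **194** 475–495.

[12] INGSTER, YU. I. and SUSLINA, I. A. (2003). *Nonparametric Goodness-of-Fit Testing Under Gaussian Models.* Springer, New York.

[13] JIA, Z. and POLYANSKIY, Y. (2025). Testing and estimation in orthosymmetric Gaussian sequence model. arXiv:2507.16734.

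[14] JOHNSTONE, I. M. (2019). *Gaussian Estimation: Sequence and Wavelet Models.* Book manuscript, Stanford Univ.

[15] JUDITSKY, A. and LAMBERT-LACROIX, S. (2003). Nonparametric confidence set estimation. *Math. Methods Statist.* **12** 410–428.

[16] KHAN, A. and RANDRIANARISOA, T. (2026). Adaptive confidence sets for nonparametric density estimation under local differential privacy. arXiv:2610.15982.

[17] LEPSKI, O. V. and SPOKOINY, V. G. (1999). Minimax nonparametric hypothesis testing: The case of an inhomogeneous alternative. *Bernoulli* **5** 333–358.

[18] LEUNG, G. and BARRON, A. R. (2006). Information theory and mixing least-squares regressions. *IEEE Trans. Inform. Theory* **52** 3396–3410.

[19] LI, K.-C. (1989). Honest confidence regions for nonparametric regression. *Ann. Statist.* **17** 1001–1008.

[20] LI, Y. and NEYKOV, M. (2023). Robust signal detection with quadratically convex orthosymmetric constraints. arXiv:2308.13036.

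[21] LIU, J., VAN HANDEL, R. and VERDÚ, S. (2019). Second-order converses via reverse hypercontractivity. *Math. Stat. Learn.* **2** 103–163.

[22] NICKL, R. and SZABÓ, B. (2016). A sharp adaptive confidence ball for self-similar functions. *Stochastic Process. Appl.* **126** 3913–3934.

[23] ROBINS, J. and VAN DER VAART, A. (2006). Adaptive nonparametric confidence sets. *Ann. Statist.* **34** 229–253.

[24] SION, M. (1958). On general minimax theorems. *Pacific J. Math.* **8** 171–176.

[25] ZHANG, C.-H. (2005). General empirical Bayes wavelet methods and exactly adaptive minimax estimation. *Ann. Statist.* **33** 54–100.
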